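\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ab}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\vb}{\mathbf v}
\newcommand{\xb}{\mathbf x}
\newcommand{\wb}{\mathbf w}
\newcommand{\ub}{\mathbf u}
\newcommand{\mb}{\mathbf m}
\newcommand{\eps}{\epsilon}
\begin{document}

\title{\LARGE\bf A twin paradox for the traveller with an accelerometer: optimal small velocity formulae and the absence of a closed one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We ask how accurately the travelling twin can compute the offset between the two clocks from his own accelerometer and gyroscopes, on an arbitrary trip. The first order Lorentz transformation with a synchronization gap is known to give a wrong answer already at order $c^{-2}$. We determine the best accuracy of any formula made of smooth functions and integrals nested at most $d$ deep. In three space dimensions the optimal error is of order $c^{-2}$ for $d=1$, and of order $c^{-(2^d+2)}$ for every $d\ge2$. The optimal orders for planar trips are also found. Explicit formulae attain these orders, and the lower bounds hold even for trips which begin and end at rest beside the stay-at-home twin. In particular no formula of finite depth is exact, which gives a negative answer to a problem posed by Minguzzi in 2006. Two ramifications follow. The textbook trip can be flown at any low speed in such a way that all formulae of a given depth with integrands affine in the acceleration miss the whole offset. Also, for a linearly ramped acceleration the offset is a Liouvillian function of time exactly when a certain ratio is an integer.
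\end{abstract}

\section{INTRODUCTION}

A clock $B$ which leaves an inertial clock $A$ and later rejoins it is found to lag behind $A$. The stay-at-home twin obtains the lag by integrating the time dilation factor. A full account of the twin paradox should also let the traveller obtain it, and the usual way to do so is to attach a system of coordinates to him \cite{Nikolic,Dolby}.

Ghosal, Nepal and Das \cite{GND} examined the traveller's calculation at small velocities, for a straight trip of length $L$ and back at speed $v$. When the Lorentz factor is replaced by unity, $A$ predicts no offset. However $B$, who changes his inertial frame at the turn-around, finds a synchronization gap and predicts the offset $2vL/c^2$. They traced the disagreement to an inconsistent neglect of second order terms. They also showed that it disappears, for this trip, when the approximate transformation is paired with its exact inverse. Their work leads to a general question. If this approximation is inadequate, which approximations are available to the traveller, and how good can they be on an arbitrary trip?

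The question is sharpest when $B$ uses only what he can measure on board, namely his proper time $s$ and the components $\ab(s)$ of his proper acceleration along axes fixed by gyroscopes (a Fermi--Walker frame). For motion on a line Minguzzi \cite{M1} found the exact answer. In units with $c=1$, the time $T$ elapsed for $A$ during a trip of proper duration $\tau$ satisfies
\begin{equation}\label{line}
T^2=\Big[\int_0^\tau e^{\int_0^s a}\,ds\Big]\Big[\int_0^\tau e^{-\int_0^s a}\,ds\Big].
\end{equation}
Here the integrals are nested two deep. In three space dimensions he found a formula with integrals nested three deep, valid when the axes are kept aligned with a distant star \cite{M2}. He left open the problem of finding a closed formula for gyroscopic axes, and we know of no later solution.

We show that there is no such formula, and we find exactly how close one can come. For each nesting depth we determine the optimal order of the error in $1/c$, among all formulae built from smooth functions and integrals. Multiple integrals with arbitrary smooth kernels are allowed.

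Several of the tools are classical. Our optimal formulae are obtained from Fer's product expansion \cite{Fer,Blanes}. The link between quadratures and solvable Lie algebras goes back to Lie, and it is familiar both for linear equations \cite{WN} and in control theory \cite{Krener2,Crouch}. A maximal rank argument is borrowed from Krener \cite{Krener1}. It was recently shown that Fer's own expansion for a spin with an analytic drive does not terminate, except trivially \cite{BBGY}; that result concerns one particular scheme. The contribution here is a lower bound which holds for all formulae, applies to the single invariant $T$ on closed trips, and is matched at every depth.

In Sec.~2 we pose the problem and solve it. Section~3 treats two ramifications, and Sec.~4 contains concluding remarks.

\section{THE PARADOX AND ITS RESOLUTION}

Let space have dimension $n\ge2$. The physical case is $n=3$, and $n=2$ describes planar trips. We take the duration of the trip on $B$'s clock as the unit of time and put $\eps=1/c$. We use the coordinates $(t,\xb/c)$ of the frame in which $B$ is initially at rest, with basis $e_0,\dots,e_n$ and $\langle X,X\rangle=(X^0)^2-|\mathbf X|^2$.

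A \emph{record} is a bounded, piecewise continuous function $\ab(s)$, $0\le s\le1$. It determines the traveller's frame $\Lambda(s)$ and position $X(s)$ through the Fermi--Walker equations
\begin{equation}\label{FW}
\dot\Lambda=\eps\,\Lambda K(\ab),\qquad \dot X=\Lambda e_0,\qquad \Lambda(0)=1,\quad X(0)=0 .
\end{equation}
Here $K(\ab)=\sum a_iK_i$, with $K_ie_0=e_i$ and $K_ie_j=\delta_{ij}e_0$. The twin $A$ moves inertially from $X(0)$ to $X(1)$, so the offset between the clocks is
\[
\Delta=T-1,\qquad T=\langle X(1),X(1)\rangle^{1/2}\ge1 .
\]
We call the trip \emph{closed} if $\Lambda(1)e_0=e_0$ and $\mathbf X(1)=0$, that is, if $B$ starts and ends at rest beside $A$. The small parameter is the total change of rapidity
\[
\Theta=\eps\int_0^1|\ab|\,ds .
\]

Consider first a student who follows the first order calculation of \cite{GND}. He forms the Newtonian quantities
\[
\vb(s)=\int_0^s\ab(r)\,dr,\qquad \xb(s)=\int_0^s(s-r)\ab(r)\,dr,\qquad I(s)=\int_0^s|\vb(r)|^2dr .
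\]
A frame of velocity $\vb$ assigns the time $t-\eps^2\vb\cdot\xb$ to an event, so each change of frame opens a gap $-\eps^2\xb\cdot d\vb$. When $\xb(1)=0$ the gaps add up to
\begin{equation}\label{gap}
\delta t_{\rm gap}=-\eps^2\int_0^1\ab\cdot\xb\,ds=\eps^2I(1).
\end{equation}
For the straight trip this is the value $2vL/c^2$ of \cite{GND}.

To find the true offset he can use
\[
T^2=2\iint_{s'<s}\big(\Lambda(s')^{-1}\Lambda(s)\big)_{00}\,ds'\,ds
\]
and solve (\ref{FW}) by iteration. Only even powers of $\eps$ occur in the integrand, which equals
\[
1+\tfrac12\eps^2|\vb(s)-\vb(s')|^2+\tfrac12\eps^4\!\int_{s'}^s|\vb(r)-\vb(s')|^2\,\ab(r)\cdot\big(\vb(s)-\vb(r)\big)\,dr+O(\Theta^6)
\]
for $\Theta\le1$. Put
\[
\mathbf y(s)=\xb(1)-\xb-(1-s)\vb,\qquad h(s)=\vb\cdot(\xb(1)-\xb)-\tfrac12(1-s)|\vb|^2 .
\]
The coefficient of $\eps^4$ in $T^2$ is then $\int_0^1(\ab\cdot\mathbf y)(s|\vb|^2-2\vb\cdot\xb+I)\,ds$. Since $\ab\cdot\mathbf y=\dot h+\frac12\dot I$ and $h(1)=0$, an integration by parts gives
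\begin{align}\label{fourth}
T^2={}&1+\eps^2\big(I(1)-|\xb(1)|^2\big)\notag\\
&+\eps^4\Big\{\tfrac14I(1)^2+\int_0^1\big[(\ab\cdot\mathbf y)(s|\vb|^2-2\vb\cdot\xb)-h|\vb|^2\big]ds\Big\}+O(\Theta^6).
\end{align}
For a constant unit acceleration the two coefficients are $1/12$ and $1/360$, in agreement with (\ref{line}). Equation (\ref{fourth}) shows that the gap (\ref{gap}) is twice the leading term of the true offset on every trip with $\xb(1)=0$, and not only on the straight one.

The student now notices that (\ref{fourth}) needs integrals nested only two deep, like the exact formula (\ref{line}) on a line. He may well expect the higher terms to behave in the same way, and to add up to a spatial version of (\ref{line}). This expectation fails at the very next term, and no deeper nesting can rescue it.

To say this precisely we define \emph{expressions}, which may contain free time variables $s_1,s_2,\ldots\in[0,1]$, by three rules.
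\begin{itemize}
\item[(F0)] A smooth function of $\eps$, of finitely many $s_i$, and of the corresponding $\ab(s_i)$ and $|\ab(s_i)|$, has depth $0$.
\item[(F1)] If $E$ has depth at most $d-1$, then $\int_0^sE\,dr$ and $\int_0^1E\,dr$ have depth at most $d$. Here $r$ is a variable of $E$, and $s$ is any other time variable.
\item[(F2)] A smooth function of finitely many expressions of depth at most $d$ has depth at most $d$.
\end{itemize}
A \emph{formula} is an expression without free time variables.\footnote{The smooth functions are defined on the whole of their Euclidean spaces. A function such as $\sqrt x$ for $x\ge1$ is replaced by a smooth extension. Since the duration of the trip is the unit of time, a formula may depend on that duration in any way.} There is no bound on the number of integrals at each depth. Both of Minguzzi's formulae are of this kind. So are (\ref{gap}), (\ref{fourth}), and guesses such as $\iint\cosh\big(\eps|\vb(s)-\vb(s')|\big)\,ds\,ds'$.

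\medskip\noindent
\textbf{Theorem.} \emph{For $d\ge1$ let}
\[
p_d=\begin{cases}
2, & d=1,\\
2^d+2, & d\ge2,\ n\ge3,\\
\frac13\big(2^{d+2}+2(-1)^d\big), & d\ge2,\ n=2.
\end{cases}
\]
\emph{(a) There are an explicit formula $\Delta_d$ of depth $d$ and a constant $C$, depending only on $d$ and $n$, such that $|\Delta-\Delta_d|\le C\,\Theta^{p_d}$ for every record with $\Theta\le1$.}

\noindent
\emph{(b) For every formula $D$ of depth at most $d$ there is a $\kappa>0$ with the following property. For every sufficiently large $c$, some closed trip with $|\ab|\le1$ has $|\Delta-D|\ge\kappa\,c^{-p_d}$.}

\medskip
Since $|\ab|\le1$ implies $\Theta\le1/c$, the two bounds match. The first few optimal orders are as follows.
\begin{center}
\begin{tabular}{l|cccccc}
depth $d$ & 1&2&3&4&5&6\\\hline
$p_d$ for trips in space & 2&6&10&18&34&66\\
$p_d$ for trips in a plane & 2&6&10&22&42&86
\end{tabular}
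\end{center}
In particular (\ref{fourth}) is optimal at its depth.

\paragraph{The exponents.}
Equations (\ref{FW}) can be combined into
\begin{equation}\label{geq}
\dot g=g\,\big(H+\eps K(\ab)\big),\qquad g=\begin{pmatrix}\Lambda&X\\0&1\end{pmatrix}.
\end{equation}
Here $H$ generates translations along $e_0$. Let $P_i$ generate translations along $e_i$, and let $J_{ij}$ be the generators of rotations. The brackets of the Poincar\'e algebra are
\begin{equation}\label{br}
\begin{gathered}
{}[K_i,K_j]=J_{ij},\qquad [K_i,H]=P_i,\qquad [K_i,P_j]=\delta_{ij}H,\\
[J_{ij},K_l]=\delta_{jl}K_i-\delta_{il}K_j,\qquad [J_{ij},P_l]=\delta_{jl}P_i-\delta_{il}P_j,
\end{gathered}
\end{equation}
together with those among the rotations. The latter vanish for $n=2$, and for $n\ge3$ they include $[J_{il},J_{lj}]=J_{ij}$ for distinct indices. All other brackets vanish.

We shall attach a power $r_k$ of the small parameter to the $J_{ij}$, a power $q_k$ to the $K_i$ and $P_i$, and a power $p_k$ to $H$. Start from $(r_0,q_0,p_0)=(2,1,2)$ and put
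\begin{equation}\label{rec}
q_{k+1}=r_k+q_k,\qquad p_{k+1}=2q_k,\qquad
r_{k+1}=\begin{cases}\min(2q_k,2r_k),&n\ge3,\\ 2q_k,&n=2.\end{cases}
\end{equation}
For $n\ge3$ this gives $(r_1,q_1,p_1)=(2,3,2)$, followed by $(2^k,2^k+1,2^k+2)$ for $k\ge2$. For $n=2$ it gives
\[
r_k=p_k=\tfrac13\big(2^{k+2}+2(-1)^k\big),\qquad q_k=p_k-(-1)^k .
\]
Thus the $p_k$ are the numbers in the Theorem. In both cases the three sequences are nondecreasing, and
\begin{equation}\label{ineq}
2\le r_k\le p_k\le q_k+1 .
\end{equation}

\paragraph{Proof of (a).}
We first remove the inertial motion by writing $g=g_0e^{sH}$. By (\ref{geq}) and (\ref{br}),
\[
\dot g_0=g_0A_0,\qquad A_0=\eps\sum_i a_i\,(K_i-sP_i).
\]
Next we apply Fer's recursion
\begin{equation}\label{fer}
F_k=\int_0^sA_k\,dr,\qquad g_k=g_{k+1}e^{F_k},\qquad
A_{k+1}=\sum_{m\ge1}\frac{m}{(m+1)!}\,{\rm ad}_{F_k}^m A_k .
\end{equation}
The identity $(\frac{d}{ds}e^F)e^{-F}=\sum_{m\ge0}{\rm ad}_F^m\dot F/(m+1)!$ shows that $\dot g_k=g_kA_k$ and $g_k(0)=1$ for all $k$. The series in (\ref{fer}) is an entire function of $F_k$ and $A_k$. Hence $A_k$ has depth at most $k$, and $F_k$ has depth at most $k+1$.

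Let $Z$ be the translation part of $e^{F_{d-1}(1)}\cdots e^{F_0(1)}e^H$. Let $\chi$ be a smooth function with bounded derivative which equals $\sqrt x$ for $x\ge1$. Our formula is
\begin{equation}\label{opt}
\Delta_d=\chi\big(\langle Z,Z\rangle\big)-1 .
\end{equation}
For $n=3$ it contains at most $10d$ scalar integrals.

To estimate its error, let $0<\Theta\le1$. Split an element $\xi$ of the algebra into its $J$, $K$, $P$ and $H$ parts, and define
\[
\|\xi\|_k=\Theta^{-r_k}|\xi_J|+\Theta^{-q_k}\big(|\xi_K|+|\xi_P|\big)+\Theta^{-p_k}|\xi_H| .
\]
By (\ref{br})--(\ref{ineq}) there is a constant $C_0$, depending only on $n$, such that
\[
\|\xi\|_k\le\|\xi\|_{k+1},\qquad \|[\xi,\zeta]\|_{k+1}\le C_0\|\xi\|_k\|\zeta\|_k .
\]
We have $\int_0^1\|A_0\|_0\,ds\le2$. If $\int_0^1\|A_k\|_k\,ds\le M_k$, then $\|F_k\|_k\le M_k$, and (\ref{fer}) gives $\int_0^1\|A_{k+1}\|_{k+1}\,ds\le M_ke^{C_0M_k}$. So $\int_0^1\|A_d\|_d\,ds$ is bounded by a constant depending only on $d$ and $n$.

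Write $p=p_d$ and $q=q_d$. The Lorentz part $\Lambda_d(s)$ of $g_d(s)$ is $1+O(\Theta)$. The translation part of $g_d(1)$ is $W=\int_0^1\Lambda_d\,\omega\,ds$, where $\omega$ is the translation part of $A_d$. Using (\ref{ineq}) we get
\[
W^0=O(\Theta^p+\Theta^{q+1})=O(\Theta^p),\qquad \mathbf W=O(\Theta^q+\Theta^{p+1})=O(\Theta^{p-1}).
\]
Now $X(1)=W+\Lambda_d(1)Z$, where $X^0(1)=O(1)$ and $\mathbf X(1)=O(\Theta)$. Since $\Lambda_d(1)$ preserves the Minkowski product,
\[
\langle Z,Z\rangle=T^2-2\langle X(1),W\rangle+\langle W,W\rangle=T^2+O(\Theta^p+\Theta^{2p-2})=T^2+O(\Theta^p).
\]
Applying $\chi$ proves (a).

\paragraph{A way of closing a trip.}
For a record $\ub$ on an interval $[0,\ell]$, put $\bar\ub(s)=-\ub(\ell-s)$. By (\ref{FW}), performing $\bar\ub$ after $\ub$ retraces the same frames in reverse order. It therefore restores $\Lambda=1$ and doubles the displacement $X$. The record $-\ub$ gives the spatial mirror image of the motion. Consequently the concatenation
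\begin{equation}\label{close}
\ub\;\bar\ub\;(-\ub)\;(-\bar\ub)
\end{equation}
ends with $\Lambda=1$ and $\mathbf X=0$, for every value of $c$.

\paragraph{Proof of (b).}
Write $p=p_d$. We shall construct two closed trips whose offsets differ at order $\eps^p$ by an amount which $D$ does not reproduce.

Call the vectors $\mathbf 0,\pm\mathbf e_1,\dots,\pm\mathbf e_n$ \emph{letters}. A \emph{word} $\wb(\sigma)$ is a piecewise constant record, on an interval $[0,\ell]$ of any length, whose values are letters. For $0<\lambda<1/\ell$, let $\wb_\lambda$ be the record on $[0,1]$ which equals $\wb(s/\lambda)$ up to $s=\lambda\ell$ and vanishes afterwards.

\medskip\noindent
\emph{Step 1. Reduction to polynomial integrals.}
We define algebras of rules, each rule assigning to a word a function of $\sigma$ or a number.
\begin{itemize}
\item $\mathcal A_0$ is generated by $\sigma$ and by the indicators of the events $\wb(\sigma)=\bb$, where $\bb$ is a letter.
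\item $\mathcal A_k$ is generated by $\mathcal A_{k-1}$ and the integrals $\int_0^\sigma u$ with $u\in\mathcal A_{k-1}$.
\item $\mathcal C_0=\mathbb R[\ell]$, and $\mathcal C_k$ is generated by $\mathcal C_{k-1}$ and the numbers $\int_0^\ell u$ with $u\in\mathcal A_{k-1}$.
\end{itemize}
We claim that $D[\wb_\lambda]$ is smooth in $(\eps,\lambda)$ up to $\lambda=0$, and that each of its Taylor coefficients at $(0,0)$ is given by an element of $\mathcal C_d$, the same for all words.

To see this, treat each time variable as either \emph{early} or \emph{late}. An early variable is $s=\lambda\sigma$ with $0\le\sigma\le\ell$, and then $\ab(s)=\wb(\sigma)$. A late variable is $s=\lambda\ell+(1-\lambda\ell)\rho$ with $0\le\rho\le1$, and then $\ab(s)=0$. An integral up to an early or a late variable becomes, respectively,
\begin{equation}\label{split}
\lambda\int_0^\sigma d\sigma'\qquad\text{or}\qquad \lambda\int_0^\ell d\sigma'+(1-\lambda\ell)\int_0^\rho d\rho' .
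\end{equation}
An integral up to $1$ is the case $\rho=1$. After these substitutions every expression is smooth in $(\eps,\lambda)$. We show by induction on (F0)--(F2) that an expression of depth at most $k$ has two properties.
\begin{itemize}
\item[(i)] Its value at $\eps=\lambda=0$ depends only on the letters $\wb(\sigma_i)$ and, smoothly, on the $\rho_j$.
\item[(ii)] Each of its Taylor coefficients is a finite sum of terms $\Gamma\,\psi(\rho_1,\rho_2,\dots)\prod_iu_i(\sigma_i)$, with $\Gamma\in\mathcal C_k$, $u_i\in\mathcal A_k$ and $\psi$ smooth.
\end{itemize}
There are finitely many letters, so any function of the kind described in (i) has the form in (ii) with $k=0$. For (F0), both properties now follow from Taylor's formula. For (F1) they follow from (\ref{split}), because every early integral carries a factor $\lambda$. For (F2), the derivatives of the outer function are evaluated at arguments of the kind in (i), and so are themselves of that kind. The chain rule multiplies them by polynomials in the Taylor coefficients of the inner expressions, which preserves (ii). A formula has no free variables, so the claim follows.

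Consider the coefficients of $\eps^p\lambda^m$ in $D[\wb_\lambda]$ for $0\le m\le p+1$. They involve finitely many integrals, which we collect by depth into vectors $z_1,\dots,z_d$. These coefficients are then polynomials in $\ell,z_1(\ell),\dots,z_d(\ell)$, where
\begin{equation}\label{casc}
\frac{dz_k}{d\sigma}=f_k\big(\sigma,\wb(\sigma),z_1,\dots,z_{k-1}\big),\qquad z_k(0)=0,
\end{equation}
and each $f_k$ is a polynomial for each fixed letter.

\medskip\noindent
\emph{Step 2. Two words with the same integrals.}
Let $g_\wb(\eps)$ be the final value of the solution of (\ref{geq}) for a word $\wb$. We shall find a word $\wb$ of the form (\ref{close}), a word $\wb'$, and a number $\mu\ne0$, such that the two words have the same $\ell,z_1(\ell),\dots,z_d(\ell)$ and
\begin{equation}\label{pair}
g_{\wb'}(\eps)=g_\wb(\eps)\,(1+\mu\eps^pH)+O(\eps^{p+2}).
\end{equation}

Regard $g$ as a matrix with entries in $\mathbb R[\eps]/(\eps^{p+2})$. The state $(\sigma,z,g)$ then lies in a finite dimensional real vector space. While the letter is $\bb$, the state follows a complete vector field $V_\bb$, with components
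\[
\dot\sigma=1,\qquad \dot z_k=f_k(\sigma,\bb,z_1,\dots,z_{k-1}),\qquad \dot g=g\,(H+\eps K(\bb)).
\]
Let $\mathcal L$ be the real Lie algebra generated by these fields. For every field in $\mathcal L$, the $\sigma$ component is constant, the $z_k$ component depends only on $\sigma,z_1,\dots,z_{k-1}$, and the $g$ component has the form $g\xi$. The map which sends the field to its \emph{matrix part} $\xi$ preserves brackets.

Let $\mathcal I_0$ consist of the fields in $\mathcal L$ with no $\sigma$ component, and put $\mathcal I_{k+1}=[\mathcal I_k,\mathcal I_k]$. We need two facts about these spaces.

First, fields in $\mathcal I_k$ have no components along $\sigma,z_1,\dots,z_k$. Indeed, suppose that two fields have this property. Their components along $\sigma,z_1,\dots,z_{k+1}$ depend only on variables which neither field moves. These components of their bracket therefore vanish.

Second, the matrix parts of $\mathcal I_k$ include
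\[
\eps^{r_k}J_{ij},\qquad \eps^{q_k}K_i,\qquad \eps^{q_k}P_i,\qquad \eps^{p_k}H .
\]
For $k=0$, the field $V_{\mathbf e_i}-V_{\mathbf 0}$ gives $\eps K_i$, and its bracket with $V_{\mathbf 0}$ gives $\eps P_i$. Brackets among these give $\eps^2J_{ij}$ and $\eps^2H$. The step from $k$ to $k+1$ follows from (\ref{rec}) and the relations
\[
[J_{ij},K_j]=K_i,\quad [J_{ij},P_j]=P_i,\quad [K_i,P_i]=H,\quad [K_i,K_j]=J_{ij}\qquad(i\ne j),
\]
together with $[J_{il},J_{lj}]=J_{ij}$ when $n\ge3$.

Taking $k=d$, we conclude that $\mathcal L$ contains the field $Y$ given by $\dot\sigma=0$, $\dot z=0$, $\dot g=g\,\eps^pH$.

It remains to realize a small displacement along $Y$ by a word in which all durations are positive. For a fixed finite sequence of letters, consider the smooth map from their positive durations to the final state. Let $R$ be the largest rank of such a map, over all sequences and all durations, and let the word $\ub$ attain it. Appending letters cannot lower the rank, since their flows are diffeomorphisms. Hence the word $\wb$ obtained from $\ub$ by (\ref{close}), with all its durations regarded as independent parameters, also has rank $R$.

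The rank equals $R$ throughout a neighbourhood of these durations. By the constant rank theorem, a smaller neighbourhood is mapped onto a submanifold $\mathcal N$ of dimension $R$. Every $V_\bb$ is tangent to $\mathcal N$ at each of its points, for otherwise appending the letter $\bb$ for a short time would give rank $R+1$. Therefore every field in $\mathcal L$, and in particular $Y$, is tangent to $\mathcal N$. Follow $Y$ from the final state of $\wb$ for a small time $\mu\neq0$. The resulting state lies in $\mathcal N$, so it is the final state of some word $\wb'$. Since $H^2=0$, this gives (\ref{pair}).

\medskip\noindent
\emph{Step 3. Comparison of the two trips.}
Shortening a word by the factor $\lambda$ replaces its final values $\Lambda(\eps)$ and $X(\eps)$ by $\Lambda(\lambda\eps)$ and $\lambda X(\lambda\eps)$. Thus $\wb_\lambda$ is a closed trip. By (\ref{pair}), for fixed $\lambda$,
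\[
\Delta[\wb'_\lambda]-\Delta[\wb_\lambda]=\mu\lambda^{p+1}\eps^p+O(\eps^{p+2}).
\]
By Step 1 and the equality of the integrals (\ref{casc}), the coefficient of $\eps^p$ in $D[\wb'_\lambda]-D[\wb_\lambda]$ is $O(\lambda^{p+2})$. Fix $\lambda\le1/(4\ell)$ so small that this coefficient differs from $\mu\lambda^{p+1}$. The smooth function
\[
G(\eps)=(\Delta-D)[\wb'_\lambda]-(\Delta-D)[\wb_\lambda]
\]
then has a nonzero Taylor coefficient of order $p$. Hence $|G(\eps)|\ge3\kappa\eps^p$ for some $\kappa>0$ and all small $\eps>0$.

The trip $\wb'_\lambda$ need not be exactly closed. However, at $s=1/4$ its rapidity and its spatial displacement $\mathbf X$ are both $O(\eps^{p+2})$, so we can close it as follows. A constant acceleration of size $O(\eps^{p+1})$ during the second quarter brings $B$ to rest. Accelerations $\bb$ and $-\bb$ during the last two quarters then move him, from rest to rest, through
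\[
\frac{2\big(\cosh(\eps|\bb|/4)-1\big)}{\eps|\bb|}=\frac{\eps|\bb|}{16}\big(1+O(\eps^2|\bb|^2)\big)
\]
in the direction of $\bb$. A choice with $|\bb|=O(\eps^{p+1})$ brings him exactly home.

This modifies the record by $O(\eps^{p+1})$ in the supremum norm. Both $\Delta$ and $D$ are Lipschitz in that norm on bounded sets of records, uniformly for small $\eps$. For $\Delta$ this follows from (\ref{FW}), and for $D$ it follows by induction on (F0)--(F2). So the modification changes $G$ by only $O(\eps^{p+1})$. For small $\eps$, one of the two closed trips therefore has $|\Delta-D|\ge\kappa\eps^p$, and both have $|\ab|\le1$. This proves (b).

\medskip
The answer to Minguzzi's problem is now immediate.

\medskip\noindent
\textbf{Corollary.} \emph{Let $n\ge2$ and fix $c=c_0$. No formula of any depth gives the offset exactly on all closed trips. This remains true if the trips are restricted by $|\ab|\le a_0$, for any $a_0>0$.}

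\medskip
Indeed, given such a formula $D$, put $D'[\ab;\eps]=D[c_0\eps\ab;1/c_0]$. This is a formula of the same depth. Equations (\ref{FW}) involve only the product $\eps\ab$, so $D'$ would be exact on closed trips with $|\ab|\le1$ for all small $\eps$. This contradicts (b).

\section{RAMIFICATIONS}

In this section we put $c=1$.

\subsection{Ramification I}

The error bound in (a) involves the total change of rapidity $\Theta$. Could it be replaced by the greatest speed on the trip? One might think so, since slow motion is expected to be nearly Newtonian. In fact a low speed alone gives no useful accuracy at all.

Call a formula \emph{running} if it is a smooth function of $z_1(1),\dots,z_d(1)$, where the vectors $z_k$ obey
\begin{equation}\label{run}
\dot z_k=f_{k0}(s,z_1,\dots,z_{k-1})+\sum_ia_i\,f_{ki}(s,z_1,\dots,z_{k-1}),\qquad z_k(0)=0,
\end{equation}
with smooth $f_{k0}$ and $f_{ki}$. Equations (\ref{gap}), (\ref{fourth}) and (\ref{opt}) are all of this type.

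\medskip\noindent
\textbf{Proposition 1.} \emph{Let $n\ge2$, $d\ge1$ and $0<v<v'<1$. There is a family of closed trips, on which the speed never exceeds $v'$, whose offsets tend to $(1-v^2)^{-1/2}-1$, while every running formula of depth at most $d$ tends to the value it takes for a twin who stays at home.}

\medskip
The proof uses nested commutators, in the manner of Arnold's proof of the insolubility of the quintic \cite{Alekseev}. Let $\mathcal W_0$ be the set of all piecewise constant records, of any duration; we call them manoeuvres. Let $\mathcal W_{k+1}$ consist of the concatenations of manoeuvres $\mb\,\mb'\,\bar\mb\,\bar\mb'$ with $\mb,\mb'\in\mathcal W_k$. Each $\mathcal W_k$ is preserved by $\mb\mapsto\bar\mb$ and by $\mb\mapsto-\mb$.

Suppose $\mb$ is performed quickly at time $s_0$, as $\ab(s)=\delta^{-1}\mb((s-s_0)/\delta)$. The path of the frame, and its final change $\Lambda(\mb)$, do not depend on $\delta$. As $\delta\to0$, the terms $f_{k0}$ drop out of the rescaled equations (\ref{run}), and the explicit time is frozen at $s_0$. The change of $z$ therefore tends to a map $\Psi_\mb$ of the form
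\[
z_k\mapsto z_k+\psi_k(z_1,\dots,z_{k-1}),\qquad\text{with}\quad \Psi_{\bar\mb}=\Psi_\mb^{-1}.
\]
Two such maps which fix $z_1,\dots,z_k$ act on $z_{k+1}$ by translations, so their commutator fixes $z_{k+1}$ as well. By induction, $\Psi_\mb$ is the identity for every $\mb\in\mathcal W_d$.

These manoeuvres can nevertheless change the frame. We claim that, for each $k$ and each neighbourhood $U$ of $1$ in the Lorentz group, the set
\[
\{\Lambda(\mb):\ \mb\in\mathcal W_k,\ \text{the path of the frame stays in }U\}
\]
contains a neighbourhood of $1$. To prove this, consider the commutator
\[
Q_{\xi,\zeta}(t)=e^{t\xi}e^{\nu\zeta}e^{-t\xi}e^{-\nu\zeta}
\]
for a small fixed $\nu\ne0$. It satisfies $Q_{\xi,\zeta}(0)=1$ and $Q_{\xi,\zeta}'(0)=\nu[\xi,\zeta]+O(\nu^2)$.

For $k=0$, the map $(\bb,t_{ij})\mapsto e^{K(\bb)}\prod_{i<j}Q_{K_i,K_j}(t_{ij})$ has an invertible differential at the origin, and the claim follows. For the inductive step, use (\ref{br}) to choose a basis of the Lorentz algebra consisting of brackets $[\xi_\alpha,\zeta_\alpha]$, $1\le\alpha\le N$. The map $(t_\alpha)\mapsto\prod_\alpha Q_{\xi_\alpha,\zeta_\alpha}(t_\alpha)$ again covers a neighbourhood of $1$. Take a symmetric neighbourhood $U'$ with $(U')^{4N+1}\subset U$. For small $\nu$ and $t_\alpha$, the induction hypothesis realizes $e^{t_\alpha\xi_\alpha}$ and $e^{\nu\zeta_\alpha}$ by elements of $\mathcal W_k$ whose paths lie in $U'$. The product is then realized by an element of $\mathcal W_{k+1}$ whose path lies in $U$. This proves the claim.

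Now write the boost to speed $v$ as a high power of a small boost, and realize the small boost in $\mathcal W_d$. We obtain a manoeuvre $\mb\in\mathcal W_d$ which produces the full boost. If $U$ is small enough, the speed during $\mb$ never exceeds $v'$. Let $\ub$ consist of $\mb$, performed quickly, followed by coasting until $s=1/4$, and close the trip by (\ref{close}).

As $\delta\to0$ the world line tends to the textbook trip, out and back at speed $v$, so the offset tends to $(1-v^2)^{-1/2}-1$. The record vanishes except during four quick manoeuvres, all in $\mathcal W_d$. Hence $z(1)$ tends to its value for $\ab=0$, which proves the Proposition. A running formula which is right for the twin at home thus misses the entire offset on these trips, however small $v$ is.

\subsection{Ramification II}

Our formulae contain neither derivatives of the record nor singular functions, and the Corollary concerns a single formula meant for all trips. One may still hope that each simple record has its own closed expression for $T$, as a function of the duration $\tau$. The classical meaning of this is that $T(\tau)$ is \emph{Liouvillian}, that is, obtainable from rational functions by finitely many algebraic operations, exponentiations and integrations. This class is also closed under differentiation. The hope fails already for a linear ramp.

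\medskip\noindent
\textbf{Proposition 2.} \emph{Let $\ab(s)=(js,b,0)$ with $j,b>0$. Then $T(\tau)=\langle X(\tau),X(\tau)\rangle^{1/2}$ is Liouvillian if and only if $b^2/(4j)$ is an integer. In ordinary units the ratio is $b^2/(4jc)$.}

\medskip
We use the following known fact \cite{Rehm,Kovacic,AMW}. Weber's equation $y''=(x^2+\beta)y$ has a nonzero Liouvillian solution if and only if $\beta$ is an odd integer, and in that case all its solutions are Liouvillian.

By (\ref{FW}), $\dot\Lambda e_2=b\Lambda e_0=b\dot X$. Hence $X=(\Lambda e_2-e_2)/b$, and
\begin{equation}\label{ramp}
T^2=2(\Lambda_{22}-1)/b^2,\qquad \dot\Lambda_{22}=b\Lambda_{20},\qquad \dot\Lambda_{21}=js\Lambda_{20}.
\end{equation}
Represent a vector by the symmetric matrix
\[
\hat x=\begin{pmatrix}x^0+x^1&x^2\\x^2&x^0-x^1\end{pmatrix}.
\]
Differentiation shows that $\widehat{\Lambda x}=S\hat xS^{\mathsf T}$, where
\[
S=\begin{pmatrix}\phi_1&\psi_1\\\phi_2&\psi_2\end{pmatrix},\qquad
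\dot S=\frac12\,S\begin{pmatrix}js&b\\b&-js\end{pmatrix},\qquad S(0)=1 .
\]
As in Zener's treatment of a linear sweep \cite{Zener}, we eliminate $\psi_i=(2\dot\phi_i-js\phi_i)/b$ and obtain
\[
\ddot\phi_i=\Big(\frac{j^2s^2+b^2}{4}+\frac j2\Big)\phi_i .
\]
With $x=s\sqrt{j/2}$ this is Weber's equation with $\beta=1+b^2/(2j)$. This number is an odd integer exactly when $b^2/(4j)$ is an integer. In that case $S$, and therefore $T$, is Liouvillian.

Conversely, suppose that $T$ is Liouvillian. By (\ref{ramp}), so are $\Lambda_{22}$, $\Lambda_{20}$ and $\Lambda_{21}$, and hence so is $\Lambda_{20}+\Lambda_{21}=2\phi_1\phi_2$. The Wronskian of $\phi_1$ and $\phi_2$ is $b/2$, so
\[
\frac{d}{ds}\log\frac{\phi_2}{\phi_1}=\frac{b}{2\phi_1\phi_2}.
\]
Thus $\phi_2/\phi_1$ is Liouvillian. It follows that $\phi_1^2$, and then $\phi_1$, is Liouvillian. So $\beta$ is an odd integer, which completes the proof.

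\section{CONCLUDING REMARKS}

The disagreement found in \cite{GND} can be removed at order $c^{-2}$, and even at order $c^{-4}$, by a formula no deeper than the one for the synchronization gap. Beyond that the depth must grow. By the Theorem, the least depth at which the traveller can obtain all terms of the offset through $c^{-2m}$, for $m\ge1$ and arbitrary trips in space, is exactly $\max(2,\lceil\log_2(2m)\rceil)$.

The obstruction is the Thomas rotation $[K_i,K_j]=J_{ij}$. On a line it is absent, the repeated brackets die out after two steps, and the exact formula (\ref{line}) exists. Aligning the axes with a star, as in \cite{M2}, confines the frame to a solvable subgroup of the Lorentz group, with a similar effect. With gyroscopes alone, in two or more dimensions, boosts and rotations keep regenerating each other, and a pure shift of the home clock survives at every level.

Minguzzi did not define the term ``closed formula''. We have excluded it in two precise senses: as a finite combination of smooth functions and integrals of the record, and as a Liouvillian function of time. Neither result prevents the traveller from integrating (\ref{FW}) numerically or from summing an infinite series, and in this way he recovers exactly the offset found by his twin. We have determined the optimal orders of approximation, but not the optimal constants.

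\end{document}
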